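\documentclass{amsart}
\usepackage{amssymb,amscd}

\title{Annihilators of normal differential operators and the deformation criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\let\le=\leqslant
\let\ge=\geqslant
\def\Dd{\mathcal{D}}
\def\Ii{\mathcal{I}}
\def\Kk{\mathcal{K}}
\def\Oo{\mathcal{O}}
\def\Uu{\mathcal{U}}
\def\CC{\mathbb{C}}

\begin{document}

\begin{abstract}
Burchard and Clemens identified the formal deformations of a family of complex
submanifolds with almost multiplicative homomorphisms into a sheaf of normal
differential operators. We give a short, self-contained proof of their theorem by
writing down the inverse correspondence: the ideal of the deformation is the
annihilator of the image of the homomorphism.
\end{abstract}

\maketitle

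\section{Introduction and Motivation}\label{sec.intro}

The purpose of this note is to give an elementary proof of the deformation
criterion of Burchard and Clemens \cite[Theorem 9.3]{BC}. The criterion concerns a
family $Y/Y'$ of $d$-dimensional submanifolds of the fibers of a smooth family
$Z/Z'$. A formal deformation $W$ of $Y$ over $Z'$ allows one to differentiate
relative forms along $W$ and then restrict them to $Y$. This gives a homomorphism
$\varphi$ from the differential operators on $Z'$ to a sheaf $\Dd$ of
\emph{normal differential operators}. The criterion says that
$W\mapsto\varphi$ is a bijection onto the \emph{almost multiplicative}
homomorphisms, those which come locally from a foliation transverse to the fibers.

Our strategy is to recover $W$ from $\varphi$ by a formula:
\begin{equation}\label{eq.formula}
\text{ideal of $W$ to order $r$}
=\left\{f: f\text{ annihilates }\varphi(u)\text{ for all $u$ of order}\le r\right\}.
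\end{equation}
Since the formula involves no choices, it can be verified in coordinates that
straighten the foliation, and the local results patch automatically.

The proof thus has two steps. Cartan's formula shows that $W$ determines $\varphi$
(\S\ref{sec.morphism}). One integration by parts proves~(\ref{eq.formula}), so that
$\varphi$ determines $W$ (\S\ref{sec.ann}). The theorem is stated and deduced
in~\S\ref{sec.defcrit}. The only other tools are the inverse function theorem and
the flows of commuting vector fields. The bases $Y'$ and $Z'$ are arbitrary, and
nothing is assumed proper.

\section{Relation to Earlier Work}\label{sec.earlier}

The only previous proof that we know is the original one. It proceeds through a
chain of small extensions of the base. At each stage it compares the extensions of
$W$, which form a torsor under the normal sheaf, with the extensions of $\varphi$.
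The comparison, Lemma~6.3 of \cite{BC}, draws on the structure theory of $\Dd$ in
\S\S3--5 of that paper. There $\Dd$ is described by local cohomology, shown to be
cyclic over an enveloping algebra, and filtered with the help of the
Poincar\'e--Birkhoff--Witt theorem. Formula~(\ref{eq.formula}) replaces both the
induction and the structure theory. We never compute $\Dd$, and we take only
definitions from \cite{BC}. Later treatments of embedded deformations by Clemens
\cite{C} and Manetti \cite{Man} work with Kuranishi data and differential graded
Lie algebras in place of $\Dd$.

The ideas in our two steps have clear precedents. The first step is a finite-order
form of the argument that the Gauss--Manin connection does not depend on how vector
fields are lifted \cite{KO}; the same idea underlies \cite[Lemma 6.1]{BC}. For
$d=0$, the second step is Macaulay's recovery of an ideal from its inverse system
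\cite{Mac}. For general $d$ it is suggested by the fact that the fundamental class
$dx_1\wedge\dots\wedge dx_c/x_1\cdots x_c$, in local cohomology, has annihilator
$(x_1,\dots,x_c)$. Relative fundamental classes were used to study families of
cycles by Bloch \cite{Bl}, Barlet \cite{Ba} and Ang\'eniol \cite{An}. Our
integration by parts is the usual passage from left to right $\Dd$-modules by
transposition. What we add is the observation that these elementary devices
suffice for the whole theorem.

\section{The sheaf of normal differential operators}\label{sec.ndo}

\subsection{Definition of a formal extension}

Fix a commutative diagram of complex manifolds
\begin{equation}\label{eq.data}
\begin{CD}
Y @>h>> Z\\
@VpVV @VVV\\
Y' @>h'>> Z'
\end{CD}
\end{equation}
in which the vertical maps are surjective submersions and
$Y\to Y'\times_{Z'}Z$ is a closed immersion. Let $d$ be the relative dimension
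of $p$, and put
\[
X=Y'\times Z,\qquad X'=Y'\times Z'.
\]
The graph of $h'$ embeds $Y'$ in $X'$, and $Y$ is a closed submanifold of $X$ lying
over it. Let $X'_r$ be the $r$-th infinitesimal neighborhood of $Y'$ in $X'$, and
let $X_r\subseteq X$ be its preimage.

\begin{dfn}
A formal extension $W$ of~(\ref{eq.data}) is a sequence of closed analytic
subspaces $W_r\subseteq X_r$, $r\ge0$, such that $W_r$ is smooth over $X'_r$,
$W_0=Y$, and $W_{r+1}\cap X_r=W_r$. It is convergent if at each $y\in Y$ there is a
germ of submanifold $V\subseteq X$, smooth over $X'$, such that $W_r=V\cap X_r$ as
germs at $y$ for every $r$.
\end{dfn}

In other words, $W$ is a formal submanifold of $X$ along $Y$, smooth over the
completion of $X'$ along $Y'$, whose restriction over $Y'$ is $Y$.

\subsection{Definition of $\Dd$}

Write $\Omega=\Omega^*_{X/X'}$, regarded as a sheaf along $Y$. Let $\partial$ denote
the relative exterior derivative and $\rho:\Omega\to\Omega^*_{Y/Y'}$ the
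restriction map. By an \emph{operator} we mean an $\Oo_{Y'}$-linear holomorphic
differential operator.

A germ of the sheaf $\Dd=\Dd^{Z/Z'}_{Y/Y'}$ on $Y$ is the class $[P]$ of a germ of
operator $P:\Omega\to\Omega^*_{Y/Y'}$ of degree $0$ with $P\partial=\partial P$,
modulo the operators
\begin{equation}\label{eq.boundary}
\partial H+H\partial,\qquad
H:\Omega\to\Omega^*_{Y/Y'}\text{ an operator of degree $-1$},\quad
H(\Omega^{d+1})=0.
\end{equation}
Thus $\Dd$ consists of chain maps $\Omega^{\le d}\to\Omega^*_{Y/Y'}$ up to homotopy.
Apart from the usual signs in a total complex, this is the definition of
\cite[\S4.6]{BC}.\footnote{In \cite[\S4.1]{BC} the operators are called
$\Oo_Y$-linear. This must be read as $\Oo_{Y'}$-linear, as in \S4.4 there, since
composition with $\partial$ does not preserve $\Oo_Y$-linearity.}

\subsection{Liftings and charts}

Let $\Uu'$ be the algebra of differential operators on $X'$ generated by
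$\Oo_{X'}$ and the vector fields tangent to the factor $Z'$, regarded as a sheaf
along $Y'$. Let $\Uu'_r$ be its part of order $\le r$.

\begin{dfn}
A lifting at $y\in Y$ is an $\Oo_{X'}$-linear Lie algebra homomorphism $\psi$
which assigns to each germ $\xi$ at $p(y)$ of vector field on $X'$ tangent to $Z'$
a germ $\psi(\xi)$ at $y$ of holomorphic vector field on $X$ projecting to $\xi$.
\end{dfn}

The Lie derivatives $L_{\psi(\xi)}$ act on $\Omega$ and commute with $\partial$.
They generate an action $u\mapsto\psi(u)$ of $\Uu'$ on $\Omega$, so we have classes
$[\rho\,\psi(u)]\in\Dd_y$. These satisfy
\begin{equation}\label{eq.linear}
[\rho\,\psi(au)]=a|_{Y'}\cdot[\rho\,\psi(u)],\qquad a\in\Oo_{X'}.
\end{equation}
Geometrically, $\psi$ is a foliation. Let $W(\psi)$ be the germ at $y$ of the union
of its leaves through $Y$, and put $W_r(\psi)=W(\psi)\cap X_r$.

Choose local coordinates $s$ on $Y'$ and $z'$ on $Z'$, and put $t=z'-z'\circ h'$.
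Then $(s,t)$ are coordinates on $X'$ in which $Y'=\{t=0\}$, and the derivatives
$D_t^\alpha$ with $|\alpha|\le r$ form an $\Oo_{X'}$-basis of $\Uu'_r$. A
\emph{chart} is a system of coordinates $(s,t,w,x)$ on $X$ near $y$, with
$w=(w_1,\dots,w_d)$, in which $Y=\{t=x=0\}$. A chart defines the lifting
$\psi(D_{t_j})=D_{t_j}$. For this lifting, $\psi(D_t^\alpha)$ simply differentiates
the coefficients of a form, $W(\psi)=\{x=0\}$, and the ideal of $W_r(\psi)$ is
\begin{equation}\label{eq.ideal}
\Ii_r(\psi)=(x)+(t)^{r+1}.
\end{equation}

\begin{lem}\label{lem.chart}
\begin{enumerate}
\item[i)] Every lifting is the lifting defined by some chart.
\item[ii)] If $W$ is a formal extension and $r\ge0$, then near each point of $Y$
we have $W_r=W_r(\psi)$ for some lifting $\psi$. Likewise, every germ of
submanifold $V\subseteq X$, smooth over $X'$ and with $V\cap X_0=Y$, is some
$W(\psi)$.
\end{enumerate}
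\end{lem}

\begin{proof}
i) The fields $\psi(D_{t_j})$ commute and project to the $D_{t_j}$. Their joint
flow therefore identifies $X$ locally with the product of $X_0=\{t=0\}$ and a
polydisc with coordinates $t$. Choose coordinates $(s,w,x)$ on $X_0$ with
$Y=\{x=0\}$, and extend them to be constant along the flow.

ii) Take any chart. The map $(s,t,w):W_r\to X'_r\times\CC^d$ is a map of spaces
smooth over $X'_r$ and is a local isomorphism over $Y'$. By the relative inverse
function theorem it is a local isomorphism. So $W_r$ is a graph $x=g(s,t,w)$, where
$g$ is a polynomial in $t$ with holomorphic coefficients and no constant term. Use
the chart $(s,t,w,x-g)$. The same argument applies to $V$, with $g$ holomorphic
and $g|_{t=0}=0$.
\end{proof}

\section{The morphism associated to a deformation}\label{sec.morphism}

We first show that the classes $[\rho\,\psi(u)]$ depend on the foliation only
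through the submanifold that it sweeps out.

\begin{lem}\label{lem.cartan}
If $\psi$ and $\chi$ are liftings at $y$ with $W_r(\psi)=W_r(\chi)$, then
$[\rho\,\psi(u)]=[\rho\,\chi(u)]$ for all $u\in\Uu'_r$.
\end{lem}

\begin{proof}
By~(\ref{eq.linear}) we may take $u=\xi_1\cdots\xi_m$, a product of $m\le r$ vector
fields. Put $A_j=L_{\psi(\xi_j)}$ and $B_j=L_{\chi(\xi_j)}$. The field
$\psi(\xi_j)-\chi(\xi_j)$ is tangent to the fibers of $X/X'$, so contraction with
it is an operator $\iota_j$ on $\Omega$. Cartan's formula gives
$A_j-B_j=\partial\iota_j+\iota_j\partial$. Telescoping, we obtain
\[
\rho A_1\cdots A_m-\rho B_1\cdots B_m=\partial H+H\partial,\qquad
H=\sum_{j=1}^m\rho A_1\cdots A_{j-1}\,\iota_j\,B_{j+1}\cdots B_m.
\]

It remains to check that $H(\Omega^{d+1})=0$. For $k\le r$, put
$\Ii_k=\Ii_k(\psi)=\Ii_k(\chi)$, and let $\Kk_k$ be the ideal of $\Omega$ generated
by $\Ii_k$ and $\partial\Ii_k$. Apply~(\ref{eq.ideal}) in a chart for $\psi$ and
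in a chart for $\chi$. It shows that $\psi(\xi_j)$ and $\chi(\xi_j)$ map $\Ii_k$
into $\Ii_{k-1}$ for $1\le k\le r$. Hence the graded derivations $A_j$, $B_j$ and
$\iota_j$ map $\Kk_k$ into $\Kk_{k-1}$. In a chart there are only $d$ forms
$\partial w_j$, so each monomial of degree $d+1$ contains some $\partial x_i$. Thus
$\Omega^{d+1}\subseteq\Kk_r$, and
\[
H(\Omega^{d+1})\subseteq\rho(\Kk_{r-m})\subseteq\rho(\Kk_0)=0.\qedhere
\]
\end{proof}

\section{The annihilator}\label{sec.ann}

We now go in the opposite direction.

\begin{dfn}\label{dfn.ann}
A germ $f\in\Oo_{X,y}$ annihilates $[P]\in\Dd_y$ if there is a germ of operator
$R:\Omega^d\to\Omega^{d-1}_{Y/Y'}$ such that
\[
P(f\eta)=\partial R(\eta)\qquad\text{for all }\eta\in\Omega^d.
\]
\end{dfn}

This depends only on the class of $P$, because on $\Omega^d$ an
operator~(\ref{eq.boundary}) equals $\partial H$. Each individual form $P(f\eta)$ is
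of course locally exact when $d>0$. The condition is that a primitive be given by a
\emph{differential operator} in $\eta$.

\begin{lem}\label{lem.ann}
Let $\psi$ be a lifting at $y$. A germ $f$ annihilates $[\rho\,\psi(u)]$ for all
$u\in\Uu'_r$ if and only if $f\in\Ii_r(\psi)$.
\end{lem}

\begin{proof}
Work in a chart for $\psi$. If $f\in(x)+(t)^{r+1}$, then $\rho\,\psi(u)(f\eta)=0$
for all $\eta$ and all $u\in\Uu'_r$, and we take $R=0$.

Conversely, suppose that $f$ annihilates $[\rho\,\psi(D_t^\alpha)]$, where
$|\alpha|\le r$. Put $\omega=\partial w_1\wedge\dots\wedge\partial w_d$, and test
on the forms $\eta=a\omega$ with $a=a(s,w)$. We have
\[
\rho\,\psi(D_t^\alpha)(fa\omega)=b\,a\,\omega,\qquad b=(D_t^\alpha f)|_Y.
\]
On the other hand, $\partial R(a\omega)=\sum_j D_{w_j}(R_ja)\,\omega$, where the
$R_j$ are operators on $\Oo_Y$ given, up to sign, by the coefficients of
$R(a\omega)$. So
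\[
b=\sum\nolimits_j D_{w_j}\circ R_j
\]
as operators on $\Oo_Y$. Now apply transposition $Q\mapsto Q^{\mathsf T}$, the
anti-automorphism of these operators which fixes functions and sends $D_{w_j}$ to
$-D_{w_j}$. Evaluating on the function $1$ gives
\[
b=-\sum\nolimits_j R_j^{\mathsf T}(D_{w_j}1)=0.
\]
(For $d=0$ the sums are empty.) Thus $D_t^\alpha f$ vanishes on $\{t=x=0\}$ for all
$|\alpha|\le r$. By Taylor's formula, $f\in(x)+(t)^{r+1}$.
\end{proof}

\section{The deformation criterion}\label{sec.defcrit}

One more definition is needed for the statement.

\begin{dfn}\label{dfn.am}
A homomorphism of sheaves $\varphi:\Uu'\to p_*\Dd$ is almost multiplicative if,
for each $y\in Y$ and each $r$, there is a lifting $\psi$ at $y$ such that
\begin{equation}\label{eq.am}
\varphi(u)_y=[\rho\,\psi(u)]\qquad\text{for all germs $u\in\Uu'_r$ at $p(y)$}.
\end{equation}
It is analytically almost multiplicative if, at each $y$, one lifting serves for
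all $r$.
\end{dfn}

The proof in \cite{BC} works with the condition order by order, while Definition~9.2
there, read literally, asks for one holomorphic lifting. The two conditions differ
(\S\ref{sec.cor}), so we treat both.

\begin{thm}\label{thm.main}
\begin{enumerate}
\item[i)] There is a natural bijection between formal extensions $W$
of~(\ref{eq.data}) and almost multiplicative homomorphisms
$\varphi:\Uu'\to p_*\Dd$. The ideal of $W_r$ is the annihilator of
$\varphi(\Uu'_r)$.
\item[ii)] Under this bijection, the convergent extensions correspond to the
analytically almost multiplicative homomorphisms.
\end{enumerate}
\end{thm}

\begin{proof}
i) Let $W$ be given. Near each $y$, and for each $r$, Lemma~\ref{lem.chart}
provides a lifting with $W_r=W_r(\psi)$. Set $\varphi_W(u)=[\rho\,\psi(u)]$ for
$u\in\Uu'_r$. By Lemma~\ref{lem.cartan} this does not depend on $\psi$, so the local
definitions patch over $Y$. They are compatible as $r$ varies, since a lifting that
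serves for $r+1$ serves for $r$. We obtain an almost multiplicative homomorphism
$\varphi_W$.

Let $\varphi$ be given. For $y\in Y$, let $\Ii_{r,y}$ be the set of germs that
annihilate $\varphi(u)_y$ for all $u\in\Uu'_r$. Choose $\psi$ as in~(\ref{eq.am}).
That equation holds on a neighborhood of $y$ for the finitely many $u=D_t^\alpha$
with $|\alpha|\le r$. It then holds there for all $u\in\Uu'_r$, because
$\varphi$ obeys the rule~(\ref{eq.linear}) at every point. By Lemma~\ref{lem.ann},
$\Ii_r=\Ii_r(\psi)$ on this neighborhood. The $\Ii_{r,y}$ therefore define a closed
subspace of $X_r$, supported on $Y$, which is locally $W_r(\psi)$ and hence smooth
over $X'_r$. It is $Y$ for $r=0$. These subspaces are compatible as $r$ varies,
again because a lifting that serves for $r+1$ serves for $r$. We obtain a formal
extension $W_\varphi$.

Lemma~\ref{lem.ann} gives $W_{\varphi_W}=W$. Also $\varphi_{W_\varphi}=\varphi$,
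since a lifting satisfying~(\ref{eq.am}) sweeps out $(W_\varphi)_r$ and may
therefore be used to compute $\varphi_{W_\varphi}$. Neither construction depends on
a choice, so both commute with restriction to open subsets and with isomorphisms
of~(\ref{eq.data}).

ii) We have just seen that a lifting $\psi$ satisfies~(\ref{eq.am}) for
$\varphi_W$ if and only if $W_r=W(\psi)\cap X_r$ at $y$. So one lifting serves for
all $r$ exactly when a germ $W(\psi)$ induces all the $W_r$. By
Lemma~\ref{lem.chart}(ii), this holds at every $y$ exactly when $W$ is convergent.
\end{proof}

The map $W\mapsto\varphi_W$ is the one constructed in \cite[\S6]{BC}, which is also
defined by local foliations tangent to $W$.

\section{Some immediate consequences}\label{sec.cor}

The computation in Lemma~\ref{lem.ann} also gives the equations of $W$ explicitly.

\begin{cor}
In any chart, write $W$ as the graph
$x_i=\sum_\alpha g_{i,\alpha}(s,w)\,t^\alpha$. Let $P$ represent
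$\varphi_W(D_t^\alpha)$, and define an operator $Q$ on $\Oo_Y$ by
$P(a\,x_i\,\omega)=Q(a)\,\omega$ for $a=a(s,w)$. Then
\[
g_{i,\alpha}=Q^{\mathsf T}(1)/\alpha!.
\]
\end{cor}

\begin{proof}
Changing the representative adds to $Q$ an operator $\sum_jD_{w_j}\circ R_j$, which
does not affect $Q^{\mathsf T}(1)$. So we may take $P=\rho\,\psi(D_t^\alpha)$,
where $\psi$ is the lifting of the chart $(s,t,w,x-g)$ and $g$ is the series
truncated after order $|\alpha|$. Then $Q$ is multiplication by
$\alpha!\,g_{i,\alpha}$.
\end{proof}

Finally, let $Y$ and $Y'$ be points, mapped to the origins of $Z=\CC^2$ and
$Z'=\CC$, with projection $(t,x)\mapsto t$. The formal extension
$x=\sum_{k\ge1}k!\,t^k$ is not convergent. By Theorem~\ref{thm.main}(ii), no single
holomorphic lifting induces its homomorphism. So the criterion for all formal
extensions requires the order-by-order condition of Definition~\ref{dfn.am}, and
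the condition with a single holomorphic lifting picks out exactly the convergent
ones.

\end{document}
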